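# Phase turbulence in oscillatory reaction–diffusion systems: Kuramoto–Sivashinsky dynamics, absence of defects and chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider an arbitrary reaction–diffusion system $\partial_tu=D\,\partial_x^2u+f(u)$ whose uniform oscillation has just lost stability through a nondegenerate long-wave instability, with unstable wave numbers $|\xi|\lesssim\varepsilon$. No gauge symmetry is assumed, and the oscillation may have any amplitude. We prove that weakly modulated initial data create no defect on the whole line for times up to $\exp(c\varepsilon^{-2/7})$, and no defect at any time on periodic domains of that length. On domains of length $L/\varepsilon$, the phase follows the Kuramoto–Sivashinsky equation on every time interval of length $\mathcal O(\varepsilon^{-4})$. We also prove that this dynamics is chaotic: every domain longer than a fixed multiple of $1/\varepsilon$ carries a compact invariant set of defect-free solutions with topological entropy at least $c\varepsilon^4$. The last result uses the computer-assisted horseshoe of Wilczak and Zgliczyński. The theorems apply near every point of the Benjamin–Feir line of the complex Ginzburg–Landau equation, and to two-species systems with diagonal diffusion.

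## 1 Introduction

### 1.1 Generalities about oscillatory media

Let $\gamma$ be a stable limit cycle of $\dot u=f(u)$, $u\in\mathbf R^n$. It is also a spatially uniform solution of
$$\partial_tu=D\,\partial_x^2u+f(u).\tag{RD}$$
Kuramoto and Tsuzuki [KT] observed that diffusion can destabilize it at long wavelengths. By a formal expansion they found that the phase of the oscillation should then obey
$$\partial_\tau h=-\partial_X^2h-\partial_X^4h-\tfrac12(\partial_Xh)^2,\tag{KS}$$
whatever the kinetics. Kuramoto's theory of chemical turbulence [K] rests on this equation. It predicts that just beyond the instability every oscillator stays near the limit cycle while the phases move chaotically. This regime is called *phase turbulence*. It is opposed to *defect turbulence*, in which $u$ leaves the neighbourhood of the cycle and the phase becomes undefined.

The closest rigorous result is due to van Baalen [vB]. It concerns the complex Ginzburg–Landau equation
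$$\partial_tu=(1+i\alpha)\partial_x^2u+u-(1+i\beta)|u|^2u\tag{CGL}$$
with $\alpha^2<1/2$. For even data whose amplitude is slaved to the phase, on domains of length $\mathcal O(\varepsilon^{-37/32})$, he excludes defects and justifies (KS). The proof uses the gauge symmetry of (CGL), and it does not establish chaos. For general systems (RD), the stable side of the threshold is treated in [DSSS, GS]. Turaev and Zelik [TZ] proved space-time chaos for a Ginzburg–Landau equation in a different regime, using lattices of solitons on the zero background.

Here we treat the general system (RD), on exponentially large domains, and we prove the existence of chaos.

### 1.2 Setting

Let $D$ and $f$ be smooth and depend smoothly on a parameter $\kappa$ near $0$. The perturbations of $\gamma$ with wave number $\xi$ satisfy
$$\dot v=\bigl(f'(\gamma(t))-\xi^2D\bigr)v.\tag{1.1}$$
We assume the following at $\kappa=0$.

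**(H1)** The eigenvalues of $D$ have positive real part, and $\gamma$ is a nonconstant periodic solution of $\dot u=f(u)$. All Floquet multipliers of (1.1), for all $\xi\in\mathbf R$, lie in the open unit disc, except for a simple multiplier $1$ at $\xi=0$.

The cycle persists for small $\kappa$, and we rescale time so that its period is $1$. Let $z(t)$ be the periodic solution of the adjoint of (1.1) at $\xi=0$ with $z\cdot\gamma'=1$. The multiplier near $1$ has the expansion
$$\log\mu(\xi)=-d\,\xi^2-b\,\xi^4+\mathcal O(\xi^6),\qquad d=\int_0^1z\cdot D\gamma'\,dt.$$
We set $g=\int_0^1z\cdot D\gamma''\,dt$.

**(H2)** At $\kappa=0$ one has $d=0$, $b>0$ and $g\ne0$.

We say that (RD) is *just beyond threshold* if $|\kappa|$ is sufficiently small and $d<0$. We then put
$$\varepsilon^2=-d/b.$$
Constants may depend on the family $(D,f)$ but not on $\kappa$. The symbol $\|\cdot\|$ denotes the supremum norm.

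**Definition 1.1.** A uniformly continuous function $u:\mathbf R\to\mathbf R^n$ is *$r$-modulated* if $u=\gamma(\theta)+v$, with $\theta:\mathbf R\to\mathbf R$ and $\operatorname{Lip}\theta+\|v\|\le r$.

For small $r$ such a function has no defect. The phase $\theta$ may be unbounded, and no symmetry or slaving relation is imposed.

### 1.3 Main results and their physical discussion

**Theorem 1.2 (absence of defects).** *Assume (H1) and (H2). There are $c,C>0$ such that the following holds just beyond threshold. Let $2\le L\le\exp(c\varepsilon^{-2/7})$ and $r=\varepsilon^3(\log L)^{3/2}$. If $u(\cdot,0)$ is $r$-modulated, then the solution of (RD) exists and is $Cr$-modulated*

1. *for $0\le t\le L\varepsilon^{-4}$;*
2. *for all $t\ge0$, if $u(\cdot,0)$ is periodic with period at most $L/\varepsilon$.*

In Section 1.4 we attach to each weakly modulated $u$ a smooth phase $\Psi[u]$. For a wave number $k\ge\varepsilon$ we use the variables
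$$X=kx,\qquad\tau=bk^4t,\qquad h(X,\tau)=-\frac{2g}{bk^2}\bigl(\Psi[u(\cdot,t)](x)-t\bigr).\tag{1.2}$$
Let $S_\tau$ denote the semiflow of (KS).

**Theorem 1.3 (phase dynamics).** *Assume (H1) and (H2), fix $L,R,T>0$ and take $k=\varepsilon$. There is $C$ such that, just beyond threshold, every solution with $R\varepsilon^3$-modulated data of period $L/\varepsilon$ satisfies*
$$\sup_{\tau_0\ge0}\ \sup_{0\le\tau\le T}\|h(\tau_0+\tau)-S_\tau h(\tau_0)\|\le C\varepsilon,\qquad\sup_{t\ge\varepsilon^{-4}}\|u-\gamma(\Psi[u])\|\le C\varepsilon^4.$$
*The required smallness of $\kappa$ depends on $L,R,T$.*

**Theorem 1.4 (chaos).** *Assume (H1) and (H2). There are $c,C,L_0>0$ such that the following holds just beyond threshold, for every $\ell\ge L_0/\varepsilon$. The semiflow of (RD) on even continuous functions of period $\ell$ has a compact invariant set which consists of $C\varepsilon^3$-modulated functions and has topological entropy at least $c\varepsilon^4$.*

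Theorem 1.4 covers both periodic and Neumann boundary conditions. Since the kinetics near $\gamma$ is attracted to a periodic orbit, the chaos is caused by diffusion. Theorem 1.2 shows that the phase gradient keeps its predicted size $\varepsilon^3$, up to a power of the logarithm of the domain size. Its second part allows a nonzero winding number, within the bound on $\operatorname{Lip}\theta$.

In Appendix C we verify (H1) and (H2) for (CGL) at every point of the line $1+\alpha\beta=0$. We also verify them for a two-species system with cubic kinetics and positive diagonal diffusion, which has no gauge symmetry.

These results have limits. We do not show that the chaotic set attracts, or that its entropy grows with $\ell$. We do not treat infinite time on the infinite line, and the exponent $2/7$ is not claimed to be optimal. Theorems 1.2 and 1.3 use no numerical input. Theorem 1.4 uses the results of [WZ1, WZ2] quoted in Appendix B.

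### 1.4 Derivation of the amplitude and phase equations

Without gauge symmetry there are no polar coordinates, and the linearization depends on time. We therefore observe the solution once every $N$ periods, and define the phase by a Floquet projection frozen at each point.

We identify a symbol $A(\xi)$ with its Fourier multiplier, and write $\|A\|_*$ for the $L^1$ norm of its kernel. Let $M_s(\xi)$ be the propagator of (1.1) from time $s$ to time $s+1$. Fix $\xi_0$ so small that, for $|\xi|\le2\xi_0$, the multiplier $\mu$ is simple and positive, the others stay away from the unit circle, and $\log\mu\le-d\xi^2-b\xi^4/2$.

Choose real left and right eigenvectors $z_s(\xi)$, $p_s(\xi)$ of $M_s(\xi)$ for $\mu(\xi)$, with $z_s\cdot p_s=1$. We take them smooth, even in $\xi$, $1$-periodic in $s$, and equal to $z(s)$, $\gamma'(s)$ at $\xi=0$. Let $0\le\chi\le1$ be an even cutoff, supported in $|\xi|\le\xi_0$ and equal to $1$ for $|\xi|\le\xi_0/2$. Put
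$$Z_s=\chi\,z_s^{\mathsf T},\qquad m=\chi(\xi/2)\,\mu^N,\qquad K_s=\bigl(1-\gamma'(s)Z_s\bigr)M_s^N.$$
By Lemma A.1 we can fix the integer $N$ so that
$$Z_sM_s^N=mZ_s,\qquad\|K_s\|_*\le\tfrac12\qquad\text{for all }s.\tag{1.3}$$

Let $u=\gamma(\theta)+v$ be $r$-modulated with $r$ small, and set $F(s,y)=\bigl(Z_s(u-\gamma(s))\bigr)(y)$. Write $\langle y\rangle=1+|y|$. Since $|u(y')-\gamma(\theta(y))|\le Cr\langle y'-y\rangle$ and $Z_s$ has a Schwartz kernel,
$$F(s,y)=z(s)\cdot\bigl(\gamma(\theta(y))-\gamma(s)\bigr)+\mathcal O(r),\qquad\partial_sF=-1+\mathcal O\bigl(r+|s-\theta(y)|\bigr).\tag{1.4}$$
Every derivative of $F$ containing $\partial_y$ is $\mathcal O(r)$, because the differentiated kernel annihilates constants.

Hence $F(\cdot,y)$ has a unique zero $\Psi[u](y)$ near $\theta(y)$, and $\|\Psi[u]-\theta\|\le Cr$. Modulo integers, $\Psi=\Psi[u]$ depends only on $u$. Both $\Psi$ and $\Psi'$ depend continuously on $u$ in the supremum norm, and along a solution we choose the integer continuously. We set
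$$\sigma=\|u-\gamma(\Psi)\|,\qquad\rho=\|\Psi'\|+\sigma.$$
Then $\rho\le Cr$. Since $u$ is itself $\rho$-modulated, implicit differentiation gives
$$\|\partial^j\Psi\|\le C_j\rho,\qquad j\ge1.\tag{1.5}$$

The number $\sigma$ measures the deviation of the amplitude. Let $\sigma_+$ be its value after time $N$, and let $\Psi_+=\Psi[u(\cdot,N)]-N$. In Section 3 we prove that, for small $\rho$,
$$\Psi_+=m\Psi+Ng\,(\Psi')^2+\mathcal R,\qquad\|\mathcal R\|\le C\rho\,\bigl(\sigma+\|\Psi''\|+\rho^2\bigr),\tag{1.6}$$
$$\sigma_+\le\tfrac12\sigma+C\|\Psi''\|+C\rho^2.\tag{1.7}$$
In the variables (1.2), equation (1.6) is formally a time discretization, with step $\Delta=bNk^4$, of
$$\partial_\tau h=-a\,\partial_X^2h-\partial_X^4h-\tfrac12(\partial_Xh)^2,\qquad a=\varepsilon^2/k^2\in[0,1].\tag{1.8}$$

## 2 The phase equation

### 2.1 Strategy

The link between (RD) and (1.8) is the following property, which we prove in Section 4.

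**Condition 2.1.** For all $R,T$ there are $k_0,C$ with the following property. Let $\varepsilon\le k\le k_0$ and $\rho(0)\le Rk^3$. Suppose that the solution $\bar h$ of (1.8) with datum $h(0)$ satisfies $\|\partial_X\bar h\|\le R$ on $[0,T]$. Then
$$\rho\le Ck^3,\qquad\|h-\bar h\|\le Ck\qquad\text{for }0\le\tau\le T.$$
Moreover, at the positive multiples $\tau\le T$ of $\Delta$,
$$\|\partial_X(h-\bar h)\|\le Ck\,\tau^{-1/4},\qquad\sigma\le Ck^4\tau^{-1/4}.$$

Thus the phase is a solution of (1.8) which receives small kicks, about which we know only their size. We need two properties of (1.8) that survive arbitrary small kicks.

The first is a slope bound on very large domains. For it we take $k\gg\varepsilon$, so that $a$ is small, and compare with the Hopf–Lax semigroup
$$Q_tF(x)=\inf_y\Bigl(F(y)+\frac{(x-y)^2}{2t}\Bigr).$$
This strategy is due to Li, Ke, Qiu and Zhang [LKQZ], who used it to obtain polylogarithmic bounds for finite-energy solutions of (KS). The dyadic control of velocities goes back to [KKS]. We prove a version which allows kicks and nondecaying data. Its error is logarithmic, apart from a small linear term, and this lets us conclude with a Liouville theorem.

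The second property is the presence of a horseshoe. For it we use stretching along paths, in the spirit of [BW, KY].

In Sections 2.2 and 2.3 we write $(x,t)$ for the variables of (1.8), and $G(t)$ for its linear semigroup. On bounded time intervals $\|\partial_x^jG(t)\|_*\le Ct^{-j/4}$. By Duhamel's formula there are $t_*>0$ and $A\ge2$ such that, for all $a\in[0,1]$, data with slope at most $1$ give solutions with slope at most $A-1$ on $[0,t_*]$.

**Definition 2.2.** A *$\delta$-kicked solution* on $[0,T]$ is a function $H$, right-continuous in time, which satisfies $|H_x|\le A$ and solves (1.8) except at the multiples of some step in $[t_*/2,t_*]$. At those times it jumps by a function of $W^{1,\infty}$ norm at most $\delta$. We assume that $H_x$ is smooth in $x$ with bounded derivatives.

### 2.2 Weighted functionals and the Hopf–Lax formula

**Proposition 2.3.** *There is $C_0\ge1$ with the following property. If $H$ is a $\delta$-kicked solution and $a^2+\delta^{2/3}\le\omega\le1$, then for $0\le t_0<t_0+\tau\le T$,*
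$$\|H(t_0+\tau)-Q_\tau H(t_0)\|\le E(\tau):=C_0\bigl(\omega\tau+\log(2+\tau)\bigr).$$

*Proof.* We shift time so that $t_0=0$.

*Upper bound.* Fix points $x_0,x_1$. Let $\varphi(\cdot,t)$ be the Gaussian probability density with mean $\bar x(t)=x_0+t(x_1-x_0)/\tau$ and standard deviation $r(t)=(1+\min(t,\tau-t))^{1/4}$. Then $\varphi_t=-(\varphi v)_x$ with $v=\bar x'+r'(x-\bar x)/r$. Between kicks,
$$\frac d{dt}\int\varphi H=\int\Bigl[(\varphi v+a\varphi_x+\varphi_{xxx})H_x-\tfrac12\varphi H_x^2\Bigr]\le\frac12\int\frac{(\varphi v+a\varphi_x+\varphi_{xxx})^2}{\varphi}.$$
The terms linear in $\bar x'$ integrate to zero, so the right side is at most $\frac12\bar x'^2+C(r'^2+a^2+r^{-6})$. The time integrals of $r'^2$ and $r^{-6}$ are bounded independently of $\tau$. The kicks contribute at most $C\delta(1+\tau)$. Since $r=1$ at both ends and $|H_x|\le A$,
$$H(x_1,\tau)\le H(x_0,0)+\frac{(x_1-x_0)^2}{2\tau}+C(1+\omega\tau).$$

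*Lower bound.* It suffices to consider the point $x=0$. Let $R(t)=R_0+\tau-t$, where $R_0\ge1$ is a large multiple of $\log(2+\tau)$. Set
$$w=H+\frac{x^2}{2R}-\bigl(Q_{\tau+R_0}H(0)\bigr)(0),\qquad p=w_x,\qquad\varrho=e^{-\lambda w}.$$
Here $\lambda>0$ is small and depends only on $A$. Then $w(\cdot,0)\ge0$, and between kicks
$$w_t=\frac{xp}R-\frac{p^2}2-(p_{xx}+ap)_x+\frac aR.$$
Define
$$Y_0=\int\varrho,\quad Y_1=\int\varrho p^2,\quad\mathcal D=\int\varrho p_{xx}^2,\quad I=\int\varrho p^2p_x^2,\quad J=\int\varrho p^6.$$

For $|x|\le4AR$ we have $|p|\le5A$. Elsewhere $w(x)\ge w(0)+x^2/(4R)$ and $|p|\le2|x|/R$. Since $Y_0\ge ce^{-\lambda w(0,t)}$, this gives
$$\int_{|x|\ge4AR}\varrho\,(1+p^6)\le Ce^{-cR}\,Y_0.\tag{2.1}$$

We have $Y_1'=\int\varrho(\lambda p^2-2p_x)w_t$. Integration by parts, using $\varrho_x=-\lambda p\varrho$, yields
$$Y_1'=\frac{1-\lambda a}R\,Y_1-\frac\lambda6\int\varrho p^4+\int\varrho\bigl(-2p_{xx}+4\lambda pp_x-\lambda^2p^3\bigr)(p_{xx}+ap).$$
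Also $3I=-\int\varrho p^3p_{xx}+\lambda\int\varrho p^4p_x$, so that $I\le C(\sqrt{J\mathcal D}+\lambda^2J)$. By Young's inequality, the last integral in $Y_1'$ is at most $C\lambda^4J+Ca^2Y_1$, with an absolute constant $C$.

We fix $\lambda$ so that $25A^2C\lambda^3\le1/6$. The quartic term then absorbs the part of $C\lambda^4J$ coming from $|x|\le4AR$. With (2.1),
$$Y_1'\le(R^{-1}+Ca^2)\,Y_1+Ce^{-cR}\,Y_0.$$
Similarly,
$$Y_0'=-\frac{1+\lambda a}R\,Y_0+\Bigl(\frac\lambda2+\lambda^2a\Bigr)Y_1-\lambda^2\int\varrho p_x^2+\frac{\lambda^4}3\int\varrho p^4\le CY_1+Ce^{-cR}\,Y_0.$$

Put $\omega'=\omega+(2+\tau)^{-1}$ and $Y=Y_1+\omega'Y_0$. We choose $R_0$ so that $e^{-cR_0}\le(2+\tau)^{-2}$. Then
$$Y'\le(R^{-1}+C\omega')\,Y.$$
A kick replaces $Y$ by at most
$$e^{\lambda\delta}\bigl(Y+2\delta\sqrt{Y_0Y_1}+\delta^2Y_0\bigr)\le(1+C\omega')\,Y,$$
because $\delta\le\omega^{3/2}$. Since $w(\cdot,0)\ge0$, we have $Y(0)\le CR(0)$. Therefore
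$$e^{-\lambda w(0,\tau)}\le CY_0(\tau)\le C(2+\tau)^3e^{C\omega\tau}.$$
Finally $Q_{\tau+R_0}H(0)\ge Q_\tau H(0)-A^2R_0/2$, and the lower bound follows. ∎

### 2.3 Bounds on the slope

**Lemma 2.4.** *If a continuous function $F$ is within $E$ of a $\Lambda$-Lipschitz function, then $Q_\tau F$ is $(\Lambda+2\sqrt{E/\tau})$-Lipschitz.*

*Proof.* Let $y$ be a minimizer for $Q_\tau F(x)$ and let $v=|x-y|/\tau$. Moving $y$ in the direction of $x$ by $l>0$ gives $vl\le\Lambda l+2E+l^2/(2\tau)$. The choice $l=2\sqrt{E\tau}$ yields $v\le\Lambda+2\sqrt{E/\tau}$. The claim follows from $Q_\tau F(x')\le Q_\tau F(x)+v|x'-x|+|x'-x|^2/(2\tau)$. ∎

**Lemma 2.5.** *Let $H$ solve (1.8) with $a=0$ for all $t\le0$, with $|H_x|\le A$. If $\|H(t)-H(t-\tau)\|\le C\log\tau$ for all $t\le0$ and $\tau\ge2$, then $H_x(\cdot,0)=0$.*

*Proof.* The function $p=H_x$ is smooth with bounded derivatives. For large $R$ let $\varphi=\operatorname{sech}((x-x_0)/R)$ and $\mathcal E(t)=\int\varphi p^2$. Testing the equation against $\varphi$ gives
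$$\int_{t-\tau}^t\mathcal E\le CR\log R,\qquad2\le\tau\le R^2.\tag{2.2}$$
The energy identity for $p$ gives
$$\begin{aligned}\mathcal E'&=-2\int\varphi p_{xx}^2+4\int\varphi''p_x^2-\int\varphi''''p^2+\frac23\int\varphi'p^3\\&\le-\int\varphi p_{xx}^2+\frac C{R^4}\,\mathcal E+\frac CR\int\varphi|p|^3.\end{aligned}\tag{2.3}$$
In particular $\mathcal E'\le C\mathcal E/R$. Together with (2.2) for $\tau=R$, this gives $\mathcal E(t)\le C\log R$ for all $t$ and $x_0$.

We use this bound to improve the cubic term. On each interval $\mathcal I$ of length $R$,
$$\int_{\mathcal I}|p|^3\le C\|p\|_{L^2(\mathcal I)}^{11/4}\|p_{xx}\|_{L^2(\mathcal I)}^{1/4}+CR^{-1/2}\|p\|_{L^2(\mathcal I)}^3,$$
and $\|p\|^2_{L^2(\mathcal I)}\le C\log R$. We sum over a partition of the line with the weights $\sup_{\mathcal I}\varphi$. Young's inequality and (2.3) then give $\mathcal E'\le CR^{-8/7}\log^2R$. Using (2.2) with $\tau=R^{15/14}$, we find $\mathcal E(0)\le CR^{-1/14}\log^2R$. Let $R\to\infty$. ∎

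**Theorem 2.6.** *There is $\eta>0$ with the following property. Let $H$ be a $\delta$-kicked solution on $[0,T]$. Assume either that $T\le P$, or that $H_x$ has period $P$ and a mean independent of time. If*
$$\|H_x(0)\|\le\eta\qquad\text{and}\qquad(a+\delta^{1/3})\log(2+P)\le\eta,$$
*then $\|H_x(t)\|\le1/2$ on $[0,T]$.*

*Proof.* Apply Proposition 2.3 with $\omega=\eta^2/\log^2(2+P)$. Let $\Lambda(\tau)$ be the least number such that each $H(t)$, $0\le t\le T$, is within $E(\tau)$ of a $\Lambda(\tau)$-Lipschitz function.

If $t\le\tau$, then $H(t)$ is within $E(\tau)$ of $Q_tH(0)$, which is $\eta$-Lipschitz. If $t>\tau$, it is within $E(\tau)$ of $Q_\tau H(t-\tau)$. Lemma 2.4 therefore gives
$$\Lambda(\tau)\le\max\Bigl(\eta,\ \Lambda(2\tau)+2\sqrt{E(2\tau)/\tau}\Bigr).$$

For $\tau\ge\tau^*:=2A(2+P)/\omega$ we have $\Lambda(\tau)\le\eta$. In the first case this holds because $\tau\ge T$. In the periodic case it holds because $H(t)$ is within $2AP$ of an affine function of slope at most $\eta$. Since $\sqrt\omega\log\tau^*\le C\sqrt\eta$, summation over dyadic scales gives
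$$\Lambda(\tau)\le C\sqrt\eta+C\sqrt{\tau^{-1}\log\tau},\qquad\tau\ge2.\tag{2.4}$$

Suppose the theorem fails along a sequence $\eta_j\to0$, with $|\partial_xH_j(x_j,t_j)|>1/2$. Then $a_j,\delta_j,\omega_j\to0$. For bounded $t-s$, Duhamel's formula reads
$$H_j(t)=G(t-s)H_j(s)-\frac12\int_s^tG(t-t')(\partial_xH_j)^2\,dt'+\mathcal O_{W^{1,\infty}}(\delta_j).\tag{2.5}$$
By Gronwall's lemma, $\|\partial_xH_j\|\to0$ on bounded time intervals. Hence $t_j\to\infty$.

Formula (2.5) also shows that $H_j$ and $\partial_xH_j$ are equicontinuous for $t\ge1$, up to errors $\mathcal O(\delta_j)$. Translate $(x_j,t_j)$ to the origin and subtract a constant. A subsequence converges locally uniformly, together with its $x$-derivative, to a solution $H$ of (1.8) with $a=0$ on $t\le0$. It satisfies $|H_x(0,0)|\ge1/2$.

For $\tau\ge2$, Proposition 2.3 and (2.4) give in the limit
$$\|H(t)-Q_\tau H(t-\tau)\|\le C\log\tau,$$
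$$|H(x,t)-H(y,t)|\le C\sqrt{\tau^{-1}\log\tau}\,|x-y|+C\log\tau.$$
The second inequality implies $\|Q_\tau H(t)-H(t)\|\le C\log\tau$. Thus Lemma 2.5 applies, and we have a contradiction. ∎

### 2.4 Chaos for approximate solutions

Let $L_*=2\pi/\sqrt{0.1212}$. Let $\mathcal X$ be the space of even $C^1$ functions of period $L_*$, modulo constants, with norm $\|\partial_Xh\|$. A continuous curve $\Gamma:[0,\infty)\to\mathcal X$ is an *$(\eta,T)$-pseudo-orbit* if
$$\|\Gamma(\tau+\tau')-S_{\tau'}\Gamma(\tau)\|_{\mathcal X}\le\eta\qquad\text{for }\tau\ge0,\quad T^{-1}\le\tau'\le T.$$

**Theorem 2.7.** *There are a path $\mathbf h:[0,1]\to\mathcal X$ and constants $\eta,T,T_1,d_0>0$ with the following property. Let $\Gamma(s,\tau)$ be jointly continuous, with $\Gamma(s,0)=\mathbf h(s)$, and let each $\Gamma(s,\cdot)$ be an $(\eta,T)$-pseudo-orbit. Then for every $n$ there are $2^n$ members of the family, any two of which are at distance at least $d_0$ at some time in $[1,nT_1]$.*

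The family is not required to come from a semiflow on $\mathcal X$. This matters because the evolution of the phase in (RD) also depends on the amplitude and on the mean phase.

*Proof.* Let $O$ be the hyperbolic periodic orbit of Appendix B, with period $T_O$. Let $q$ be its point on the section used there. For $x$ in a full neighbourhood of $q$ in $\mathcal X$, let $\mathsf t(x)\in[T_O/2,2T_O]$ be the hitting time of the section that is close to $T_O$. Put $\mathcal P(x)=S_{\mathsf t(x)}x$.

The map $\mathcal P$ is smooth and has $q$ as a hyperbolic fixed point with one unstable direction. The flow direction lies in the kernel of its derivative. Use unstable and stable coordinates $(\zeta,y)$ with an adapted norm, and let $\mathcal B=\{|\zeta|\le r,\ \|y\|\le r\}$. The local unstable manifold is a graph $W=\{y=w(\zeta)\}$. For small $r$ there is $\vartheta<1$ such that:

- $\mathcal P$ maps $\mathcal B$ into $\{\|y\|\le\vartheta r\}$;
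- it maps the faces $\zeta=\pm r$ into opposite components of $\{|\zeta|\ge r/\vartheta\}$;
- it contracts $\|y-w(\zeta)\|$ by the factor $\vartheta$, as long as the image is in $\mathcal B$.

Let $d_0$ be given by Lemma B.1. We take $r$ so small that orbits starting in $\mathcal B$ stay within $d_0$ of $O$ for time $2T_O+1$. The lemma provides an interval $\mathcal J$ and a time function $\mathsf t_1$. Fix $T\ge1$ so large that $[T^{-1},T-1]$ contains all values of $\mathsf t$ and $\mathsf t_1$.

Call a path in $\mathcal B$ joining the two faces a *crossing*, and let $\mathbf h$ be one. Suppose that $s\mapsto\Gamma(s,\tau(s))$ is a crossing on a closed parameter interval, with $\tau(s)$ continuous. We can continue in two ways.

*A turn.* Add $\mathsf t(\Gamma(s,\tau(s)))$ to $\tau(s)$. The new path is within $\eta$ of the image of the old one under $\mathcal P$. For small $\eta$ it is a crossing on a subinterval. After $j$ turns, the crossing is within $C(\vartheta^j+\eta)$ of $W$.

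*An excursion.* Suppose the crossing is close enough to $W$. Restrict it to a subinterval on which $\zeta$ stays in $\mathcal J$ and runs from one end of $\mathcal J$ to the other. Add $\mathsf t_1(\zeta)$ to $\tau(s)$. By Lemma B.1 and continuity of the semiflow, the new path contains a crossing if $\eta$ is small. On the way, each pseudo-orbit reaches distance $4d_0$ from $O$.

Fix large integers $j_0<j_1$, and then $\eta$ small. Given a sequence $(\iota_i)$ of zeros and ones, perform $j_{\iota_1}$ turns and an excursion, then $j_{\iota_2}$ turns and an excursion, and so on. The parameter intervals are nested, so some member of the family follows the whole itinerary.

Extend the time interval of each excursion by one unit to the right. These intervals have length at most $l=\max\mathsf t_1+1$. Each contains a time at which the distance from $O$ is at least $4d_0$. At all other times $\tau\ge1$ the distance is at most $2d_0$. We choose $j_0$ and $j_1$ so that all gaps between these intervals exceed $2l$, and every gap of type $1$ exceeds every gap of type $0$ by more than $2l$.

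As long as two members stay within $d_0$ of each other, their excursion intervals intersect in pairs and in the same order. Corresponding gaps then differ by at most $2l$, so the symbols agree. Each symbol takes a bounded time, and the theorem follows. ∎

### 2.5 Consequences

We now deduce the main theorems from Condition 2.1.

*Proof of Theorem 1.2.* Take $k=K\varepsilon\sqrt{\log L}$, with $K\ge2$ to be chosen. Then $a=1/(K^2\log L)$ and $\rho(0)\le Ck^3/K^3$. For large $K$ we have $\|\partial_Xh(0)\|\le\min(\eta,1)$ and $\sigma(0)\le k^3$.

Fix $R\ge A$ such that the inequalities $\|\partial_Xh\|\le1$ and $\sigma\le k^3$ imply $\rho\le Rk^3$. Divide the $\tau$-axis into windows whose common length lies in $[t_*/2,t_*]$ and is a multiple of $\Delta$. On each window let $H$ be the solution of (1.8) that agrees with $h$ at the left endpoint.

Suppose that $\|\partial_Xh\|\le1$ and $\sigma\le k^3$ at the start of each of the first $j$ windows. By Condition 2.1, $\rho\le Ck^3$ on these windows, and $\sigma\le Ck^4\le k^3$ at their ends. Moreover $H$ is a $\delta$-kicked solution up to and including the last endpoint, with $\delta=Ck$. These constants do not depend on $K$ or $j$.

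In case 1 take $P=bk^4L\varepsilon^{-4}+t_*$. In case 2 let $P\le kL/\varepsilon$ be the scaled period. The mean of $\partial_XH$ is then constant, because the increment of $\Psi$ over a period is an integer depending continuously on time. In both cases $\log(2+P)\le C\log K\log L$, and hence
$$(a+\delta^{1/3})\log(2+P)\le C\log K\,\Bigl(K^{-2}+K^{1/3}\varepsilon^{1/3}(\log L)^{7/6}\Bigr).$$

We first choose $K$ large, and then the constant $c$ in $\log L\le c\varepsilon^{-2/7}$ small. The right side is then at most $\eta$. Also $k\le K\sqrt c\,\varepsilon^{6/7}$ is small just beyond threshold. Theorem 2.6 gives $\|\partial_Xh\|\le1/2$ at the start of the next window, which closes the induction. Thus $\rho\le Ck^3=CK^3r$ throughout. ∎

*Proof of Theorem 1.3.* Theorem 1.2, with a sufficiently large fixed value of its parameter $L$, gives $\rho\le C\varepsilon^3$ for all times. Periodic solutions of (KS) satisfy $\|\partial_Xh(\tau)\|_{L^2}\le e^{\tau/4}\|\partial_Xh(0)\|_{L^2}$. By Duhamel's formula their slopes are therefore bounded on bounded time intervals, in terms of the initial slope and the period.

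We can thus apply Condition 2.1 from any initial time, which gives the first estimate. For the second, we apply it from the time $t-N\lfloor\varepsilon^{-4}/N\rfloor$. ∎

*Proof of Theorem 1.4.* Put $k=L_*\lceil\varepsilon\ell/L_*\rceil/\ell$. Then $L_*/k$ divides $\ell$, and $1\le k/\varepsilon\le1+L_*/L_0$. In particular $a$ is close to $1$ for large $L_0$.

Let $\mathbf h(s)$ be the path of Theorem 2.7, normalized to vanish at $X=0$. Consider the solutions of (RD) with data
$$u(x,0)=\gamma\Bigl(-\frac{bk^2}{2g}\,\mathbf h(s)(kx)\Bigr).$$
They are even, have period $L_*/k$, and satisfy $\|h(0)-\mathbf h(s)\|\le Ck$. By Theorem 1.2 they are $C\varepsilon^3$-modulated for all times.

Define $\Gamma(s,0)=\mathbf h(s)$ and $\Gamma(s,j\Delta)=h(j\Delta)$ for $j\ge1$, and interpolate linearly. This family is continuous and bounded in $\mathcal X$. Each $\Gamma(s,\tau)$ is within $Ck$, in the supremum norm, of $h$ at the preceding multiple of $\Delta$.

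On bounded subsets of $\mathcal X$ and for $T^{-1}\le\tau'\le T$, Duhamel's formula gives
$$\|S_{\tau'}h_1-S_{\tau'}h_2\|_{\mathcal X}\le C\|h_1-h_2\|.$$
It also gives uniform continuity of the solution of (1.8) with respect to $(a,\tau')$. Condition 2.1 therefore shows that each $\Gamma(s,\cdot)$ is an $(\eta,T)$-pseudo-orbit, if $L_0$ is large and $\kappa$ is small.

Let $\mathcal Y$ be the closure of the set of all values $u(\cdot,t)$, $t\ge1$, of these solutions. It is compact by parabolic smoothing. It is forward invariant and consists of $C\varepsilon^3$-modulated functions. The map $u\mapsto\Psi[u]'$ is uniformly continuous on $\mathcal Y$.

Theorem 2.7 thus yields $2^n$ orbits in $\mathcal Y$ that separate within time $nT_1/(bk^4)+N$, by an amount independent of $n$. The entropy on $\mathcal Y$ is at least $bk^4\log2/T_1$. The intersection of the forward images of $\mathcal Y$ is compact and invariant. It carries all invariant measures, so it has the same entropy. ∎

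## 3 The amplitude equation

The bound (1.7) and the phase equation (1.6) both come from a local comparison with a solution whose initial phase is affine.

We modify $f$ away from the cycle so that it has bounded derivatives. This does not affect the solutions considered, which stay near the cycle. The semigroup $e^{tD\partial_x^2}$ is bounded on polynomially weighted supremum spaces for $0\le t\le N$. Comparison with a uniform oscillation therefore gives, for every $x$,
$$|u(y,t)-\gamma(\Psi(x)+t)|\le C\rho\,\langle y-x\rangle,\qquad0\le t\le N,\tag{3.1}$$
where $\Psi$ and $\rho$ are the initial values. Taking $y=x$, we see that on $[0,N]$ the solution is $C\rho$-modulated and
$$\|\Psi[u(\cdot,t)]-t-\Psi\|\le C\rho.\tag{3.2}$$

**Proposition 3.1.** *If $\rho$ is sufficiently small, then (1.6) and (1.7) hold.*

*Proof.* By translation invariance it suffices to work at $x=0$. Put
$$s=\Psi(0),\qquad q=\Psi'(0),\qquad\varsigma=\sigma+\|\Psi''\|+\rho^2.$$
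By (1.5), $\varsigma\le C\rho$. Let $\tilde u$ be the solution with datum $\gamma(\phi(y))$, where $\phi(y)=s+qy$. We mark its phases with a tilde.

*The comparison solution.* Let $w(\phi,t)$ solve
$$\partial_tw=f'(\gamma(\phi+t))\,w+D\gamma''(\phi+t),\qquad w(\phi,0)=0.$$
The function $\gamma(\phi+t)+q^2w$ satisfies (RD) up to an error $\mathcal O(q^4)$. It therefore equals $\tilde u+\mathcal O(q^4)$ on $[0,N]$. The adjoint equation gives $z(\phi)\cdot w(\phi,N)=Ng$.

The kernel of $Z_s$ is even. Taylor expansion and (1.4) thus give a smooth periodic function $c(\phi)$ such that
$$\tilde\Psi=\phi+q^2c(\phi)+\mathcal O(|q|^3),\qquad\tilde\Psi_+=\tilde\Psi+Ngq^2+\mathcal O(|q|^3).$$
The kernel of $m$ is even and has integral $1$, so $m\tilde\Psi=\tilde\Psi+\mathcal O(|q|^3)$. Consequently
$$\tilde\Psi_+-m\tilde\Psi=Ngq^2+\mathcal O(\rho^3),\qquad\tilde u(\cdot,N)-\gamma(\tilde\Psi_+)=\mathcal O(\rho^2).\tag{3.3}$$

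*The difference of the solutions.* Let $e=u-\tilde u$. Initially
$$|e(y,0)|\le\sigma+C\|\Psi''\|\,y^2,\tag{3.4}$$
so $|e(y,t)|\le C\varsigma\langle y\rangle^2$ on $[0,N]$. Both solutions are within $C\rho\langle y\rangle$ of $\gamma(s+t)$. Hence
$$\partial_te=D\partial_y^2e+f'(\gamma(s+t))\,e+\mathcal O(\rho\varsigma\langle y\rangle^3),$$
and therefore
$$e(\cdot,N)=M_s^Ne(\cdot,0)+\mathcal O(\rho\varsigma\langle y\rangle^3).\tag{3.5}$$

*The difference of the phases.* We claim that
$$\begin{aligned}\Psi-\tilde\Psi&=Z_se(\cdot,0)+\mathcal O(\rho\varsigma\langle y\rangle^3),\\\Psi_+-\tilde\Psi_+&=Z_se(\cdot,N)+\mathcal O(\rho\varsigma\langle y\rangle^3).\end{aligned}\tag{3.6}$$
Let $\tilde F$ be the function $F$ of Section 1.4 for $\tilde u(\cdot,0)$. The equations defining the two phases give
$$0=\bigl(Z_{\Psi(y)}e(\cdot,0)\bigr)(y)+\tilde F(\Psi(y),y)-\tilde F(\tilde\Psi(y),y).$$
Both phases equal $s+\mathcal O(\rho\langle y\rangle)$. By (1.4), $\partial_s\tilde F=-1+\mathcal O(\rho\langle y\rangle)$ between them. This proves the first formula where $\rho\langle y\rangle$ is small.

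Where $\rho\langle y\rangle\ge c$, the left side is $\mathcal O(\rho\langle y\rangle)$ and $Z_se$ is $\mathcal O(\varsigma\langle y\rangle^2)$. Both are $\mathcal O(\rho\varsigma\langle y\rangle^3)$, because $\varsigma\ge\rho^2$. The second formula is proved in the same way.

*Conclusion.* By (3.3), (3.5) and (3.6),
$$(\Psi_+-m\Psi)(0)=Ngq^2+\bigl((Z_sM_s^N-mZ_s)e(\cdot,0)\bigr)(0)+\mathcal O(\rho\varsigma).$$
The middle term vanishes by (1.3), which proves (1.6). The same three formulas give
$$u(0,N)-\gamma(\Psi_+(0))=\bigl(K_se(\cdot,0)\bigr)(0)+\mathcal O(\rho^2).$$
The kernel of $K_s$ has $L^1$ norm at most $1/2$ and a bounded second moment. Thus (3.4) gives (1.7). ∎

## 4 Verification of Condition 2.1

**Theorem 4.1.** *Under (H1) and (H2), Condition 2.1 holds just beyond threshold.*

*Proof.* Let $\Psi_j=\Psi[u(\cdot,jN)]-jN$, and define $\rho_j,\sigma_j,\mathcal R_j$ accordingly. We consider $j\Delta\le T$, so that $j\le Ck^{-4}$.

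Assume inductively that $\rho_i\le R'k^3$ for $i<j$, where $R'\ge R$ will be fixed below. Constants $C$ may depend on $R$ and $T$ but not on $R'$. Constants $C'$ may also depend on $R'$. By (3.1) we already have $\rho_j\le C'k^3$.

*Curvature and amplitude.* Put $B_i=\Psi_{i+1}-m\Psi_i$. By (1.5) and (1.6), $\|B_i\|\le C'k^6$ and $\|B_i'''\|\le C'k^3$. Interpolation gives $\|B_i'\|+\|B_i''\|\le C'k^4$. We have
$$\Psi_j=m^j\Psi_0+\sum_{i=0}^{j-2}m^{j-1-i}B_i+B_{j-1}.\tag{4.1}$$
Lemma A.2 gives
$$\|\Psi_j''\|\le Ck^3j^{-1/4}+C'k^6j^{1/2}+C'k^4.$$
The same holds at the earlier indices. Iterating (1.7), we obtain
$$\|\Psi_i''\|+\sigma_i\le Ck^3(1+i)^{-1/4}+C'k^4,\qquad i\le j.\tag{4.2}$$
Hence $\|\mathcal R_i\|\le C'k^6(1+i)^{-1/4}$.

*Comparison with the integral equation.* For $l=0,1$, the contribution of the $\mathcal R_i$ to the $l$-th derivative of the sum in (4.1) is at most
$$C'k^6j^{(3-l)/4}\le C'k^{3+l}.$$
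In the variables (1.2), this contribution and that of $B_{j-1}$ are $\mathcal O(k)$ in $W^{1,\infty}$. The term $Ng(\Psi')^2$ becomes $-\frac\Delta2(\partial_Xh)^2$.

Let $h^\flat(\tau)=h(i\Delta)$ for $i\Delta\le\tau<(i+1)\Delta$. We write the remaining sum as a time integral and replace $m^{j-1-i}$ by $G(\tau-\tau')$. By Lemma A.2, the error in the $l$-th scaled derivative of the kernel is at most $Ck(\tau-\tau')^{-(l+1)/4}$ in $L^1$, and this is integrable. Adding the missing interval next to $\tau$, of length at most $2\Delta$, costs at most $C'\Delta^{3/4}$. We obtain
$$h^\flat(\tau)=G(\tau)h(0)-\frac12\int_0^\tau G(\tau-\tau')(\partial_Xh^\flat)^2\,d\tau'+\mathbf r(\tau),$$
where
$$\|\mathbf r\|\le C'k,\qquad\|\partial_X\mathbf r\|\le C(1+\tau/\Delta)^{-1/4}+C'k.$$
For the initial term we have used Lemma A.2 with $l=-1,0$, applied to $\partial_Xh(0)$. For $\tau<\Delta$ the stated bounds follow directly from the estimates on $G$.

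Subtract the integral equation for $\bar h$. Since $(1+\tau/\Delta)^{-1/4}\le Ck\tau^{-1/4}$, the Gronwall lemma with kernel $(\tau-\tau')^{-1/4}$ gives
$$\|\partial_X(h^\flat-\bar h)\|\le C(1+\tau/\Delta)^{-1/4}+C'k,\qquad\|h^\flat-\bar h\|\le C'k.\tag{4.3}$$

*Closing the induction.* By (4.2) and (4.3), $\rho_j\le Ck^3+C'k^4$. We choose $R'\ge C+1$, and then $k_0$ small. This closes the induction, and (4.2) and (4.3) give all the assertions at the multiples of $\Delta$. At intermediate times, the bounds on $\rho$ and $h-\bar h$ follow from (3.1) and (3.2). ∎

## Appendix A: Bounds on the linear kernels

We use two elementary facts: $\|A\|_*\le C\|A\|_{H^1(\mathbf R)}$, and $\|A\|_*$ is unchanged by dilations of $\xi$.

**Lemma A.1.** *There is $N$ such that (1.3) holds for all small $\kappa$.*

*Proof.* The identity in (1.3) holds because $z_s$ is a left eigenvector and $\chi(\xi/2)=1$ on the support of $\chi$.

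For the bound, first take $\kappa=0$. With $\Pi=p_sz_s^{\mathsf T}$,
$$K_s=(1-\gamma'(s)Z_s)\Bigl[(1-\chi)M_s^N+\chi\bigl(M_s(1-\Pi)\bigr)^N\Bigr]+\chi\mu^N\bigl(p_s-\chi\gamma'(s)\bigr)z_s^{\mathsf T}.$$
There is a scalar product for which $D$ is strictly accretive. Hence $M_s(\xi)$ and its $\xi$-derivatives are $\mathcal O(e^{-c\xi^2})$. On compact sets of $\xi$, (H1) bounds the spectral radii of the two matrices in the bracket away from $1$, on the supports of their cutoffs. So the bracket tends to zero in $H^1$ as $N\to\infty$, uniformly in $s$.

In the last term, $p_s-\chi\gamma'(s)$ vanishes to second order at $\xi=0$, and $\mu^N\le e^{-Nb\xi^4/2}$. After the dilation $\xi=N^{-1/4}\zeta$, its $H^1$ norm is $\mathcal O(N^{-1/2})$.

Fix $N$ with $\|K_s\|_*\le1/4$. For this $N$ the symbol depends continuously on $(s,\kappa)$ in $H^1$, which proves the lemma. ∎

**Lemma A.2.** *Let $\varepsilon\le k$, $j\ge1$, $j\Delta\le T$ and $j\le j'\le j+2$. Then*
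$$\|\xi^lm^j\|_*\le C_T\,j^{-l/4},\qquad l=0,1,2,$$
$$\bigl\|\xi^l\bigl(m^j-e^{-j'N(d\xi^2+b\xi^4)}\bigr)\bigr\|_*\le C_T\,j^{-(l+2)/4},\qquad l=-1,0,1.$$

*Proof.* Put $\xi=j^{-1/4}\zeta$. Since $|d|\,j^{1/2}\le C_T$, both symbols and their first two $\zeta$-derivatives are bounded by $Ce^{-c\zeta^4}$. The region $|\xi|\ge\xi_0$ contributes $\mathcal O(e^{-cj})$.

For $|\xi|\le\xi_0$, the two exponents differ by $j^{-1/2}\zeta^2$ times a smooth function which, together with its derivative, has polynomial growth uniformly in $j$. The $H^1$ bound gives both assertions. ∎

In the variables (1.2), the exponential in Lemma A.2 is $G(j'\Delta)$, and $j^{-1/2}\le j^{-1/4}\le Ck(j'\Delta)^{-1/4}$. This is the form used in Section 4.

## Appendix B: The horseshoe of the Kuramoto–Sivashinsky equation

Wilczak and Zgliczyński study odd $2\pi$-periodic solutions of
$$v_t=-\nu v_{xxxx}-v_{xx}+(v^2)_x,\qquad\nu=0.1212.$$
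The substitution $X=x/\sqrt\nu$, $\tau=t/\nu$, $\partial_Xh=-2\sqrt\nu\,v$ turns this equation into (KS) on $\mathcal X$.

Their *h-sets* are compact subsets of Poincaré sections. In affine coordinates each has the form $[-1,1]\times\mathcal T$ with $\mathcal T$ convex. The first coordinate is called the exit coordinate. The Fourier coefficients decay geometrically on each h-set, so all the usual topologies agree there.

A *covering relation* between two h-sets is realized by flowing for a continuous positive time. It implies that the image of the first set lies in $\mathbf R\times\mathcal T'$, in the coordinates of the second. It also implies that the two end faces are sent to opposite sides of $[-1,1]$. We use the following computer-assisted results.

**(a)** ([WZ1, Lemma 10]; [WZ2, Section 3.2].) There are two distinct periodic orbits $O$ and $O'$. Each follows a closed loop of covering relations, and there is a chain of covering relations from each loop to the other.

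**(b)** ([WZ2, Section 3.2].) Each map $P$ in the two loops satisfies the cone condition
$$\mathcal C'(Px-Px')>\mathcal C(x-x')\qquad\text{for }x\ne x'.$$
Here the form attached to an h-set is a positive multiple of the square of the exit coordinate, minus the square of a norm of the other coordinates. These conditions are verified by strict bounds on the derivatives. In particular $O$ is hyperbolic, with one unstable multiplier.

Let $\mathcal N$ be the h-set of the loop around $O$ at which the chains start and end, and let $q$ be the point of $O$ in it. We use the coordinates $(\zeta,y)$ and the graph $w$ of Section 2.4.

**Lemma B.1.** *Let $d_0=\operatorname{dist}(O,O')/6$. For all small $r$ there are a compact interval $\mathcal J\subset(-r,r)$ and a continuous function $\mathsf t_1:\mathcal J\to(0,\infty)$ with the following properties. The path*
$$\zeta\mapsto S_{\mathsf t_1(\zeta)}(\zeta,w(\zeta)),\qquad\zeta\in\mathcal J,$$
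*lies in $\{\|y\|<r\}$ and joins $\{\zeta<-r\}$ to $\{\zeta>r\}$. Each of these orbits reaches distance $5d_0$ from $O$ before time $\mathsf t_1(\zeta)$.*

*Proof.* Let $\mathcal K\subset\mathcal N$ be the compact set of points having an infinite backward orbit along the loop.

Consider two such backward orbits. By (b), the cone form of their difference is monotone in time, and it is bounded. At any limit point of the pair the form is unchanged by one step, so the two components of the limit point coincide. Thus the difference tends to zero in the past. It follows that backward orbits are unique, and that $\mathcal C(x-x')>0$ for distinct $x,x'\in\mathcal K$. In particular the exit coordinate is injective on $\mathcal K$.

Under a covering relation, every path joining the end faces contains a subpath whose image joins the end faces of the next h-set. By compactness, the exit coordinate takes all values in $[-1,1]$ on $\mathcal K$. Hence $\mathcal K$ is an arc across $\mathcal N$. It contains $q$ in its interior, since the end faces leave the loop.

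The inverse of the return map sends $\mathcal K$ continuously and injectively into itself. By Dini's theorem, applied to $\mathcal C(\cdot-q)$, its iterates converge uniformly to $q$. So high backward iterates of $\mathcal K$ are subarcs both of $\mathcal K$ and of the local unstable manifold, and they contain $q$ in their interior.

We can therefore take $r$ so small that the arc
$$W_2=\{(\zeta,w(\zeta)):|\zeta|\le2r\}$$
lies in $\mathcal K\cap\{\|y\|\le r/2\}$. Some backward iterate of $\mathcal K$ lies in $W_2\cap\{|\zeta|<r\}$.

Start from that iterate and flow it onto $\mathcal K$. Then follow the chain to $O'$, make many loops around $O'$, follow the chain back, and make many loops around $O$. At each step keep a subarc whose image crosses the next h-set.

By (b), the only bi-infinite orbit following the second loop is $O'$. By compactness, the retained orbits therefore pass within $d_0$ of $O'$. Likewise the final path is as close to $\mathcal K$ as we wish. Since $\mathcal K$ is a graph over the exit coordinate, the final path has a subpath close to $W_2$, with endpoints close to those of $W_2$. Its preimage defines $\mathcal J$, and the total flow time defines $\mathsf t_1$. ∎

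## Appendix C: Examples

Consider, for $u\in\mathbf C\simeq\mathbf R^2$,
$$\partial_tu=(1+i\alpha)\partial_x^2u+\nu\,\partial_x^2\bar u+(1+i\Omega)u-(1+i\beta)|u|^2u.$$
Fix $\alpha\ne0$ and let $\kappa=1+\alpha\beta$. The limit cycle is $\gamma=e^{i\varpi t}$, where $\varpi=\Omega-\beta\ne0$. We do not normalize its period here, since this changes $d,b,g$ only by a common positive factor. The adjoint solution is given by
$$z\cdot v=\varpi^{-1}\bigl(\operatorname{Im}(v\bar\gamma)-\beta\operatorname{Re}(v\bar\gamma)\bigr).$$
The terms containing $\nu$ average to zero over a period. Hence
$$d=1+\alpha\beta,\qquad g=\varpi(\beta-\alpha).$$
At $\kappa=0$ we have $d=0$ and $g\ne0$. In the rotating frame, (1.1) becomes
$$\dot v=-(1+i\beta)(v+\bar v)-\xi^2\bigl((1+i\alpha)v+\nu e^{-2i\varpi t}\bar v\bigr).\tag{C.1}$$

*The complex Ginzburg–Landau equation.* Take $\nu=\Omega=0$. At $\kappa=0$ the exponents of (C.1) solve
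$$\lambda^2+2(1+\xi^2)\lambda+(1+\alpha^2)\xi^4=0.$$
They are $0$ and $-2$ at $\xi=0$, and both have negative real part for $\xi\ne0$. Also $b=(1+\alpha^2)/2$. Thus (H1) and (H2) hold on the whole Benjamin–Feir line.

*Two species with diagonal diffusion.* Take $|\alpha|<\nu<1$. The diffusion matrix has the distinct positive eigenvalues $1\pm\sqrt{\nu^2-\alpha^2}$, so a real linear change of variables makes it diagonal.

Since $\nu<1$, solutions of (C.1) decay for large $|\xi|$, uniformly in $\Omega$. For bounded $\xi$, consider the propagator over a whole number of periods whose total length tends to $1$ as $\Omega\to\infty$. We integrate the oscillating term by parts in Duhamel's formula. This shows that the propagator converges to that for $\nu=0$, locally uniformly in complex $\xi$, and hence with all derivatives.

At $\kappa=0$ we have $d=0$ exactly. So near $\xi=0$ the critical exponent is $-b\xi^4+\mathcal O(\xi^6)$, uniformly in $\Omega$, with $b\to(1+\alpha^2)/2$. The other multipliers, and the critical one away from $\xi=0$, stay inside the unit disc. Hence (H1) and (H2) hold for all large $\Omega$, and Theorems 1.2–1.4 apply.

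## References

[BW] K. Burns, H. Weiss, A geometric criterion for positive topological entropy, *Comm. Math. Phys.* 172 (1995).

[DSSS] A. Doelman, B. Sandstede, A. Scheel, G. Schneider, The dynamics of modulated wave trains, *Mem. Amer. Math. Soc.* 199 (2009).

[GS] Th. Gallay, A. Scheel, Diffusive stability of oscillations in reaction-diffusion systems, *Trans. Amer. Math. Soc.* 363 (2011).

[K] Y. Kuramoto, *Chemical Oscillations, Waves, and Turbulence*, Springer, 1984.

[KKS] K. Khanin, D. Khmelev, A. Sobolevskii, On the velocities of Lagrangian minimizers, *Mosc. Math. J.* 5 (2005).

[KT] Y. Kuramoto, T. Tsuzuki, Persistent propagation of concentration waves in dissipative media far from thermal equilibrium, *Prog. Theor. Phys.* 55 (1976).

[KY] J. Kennedy, J. A. Yorke, Topological horseshoes, *Trans. Amer. Math. Soc.* 353 (2001).

[LKQZ] Z. Li, Q. Ke, Z. Qiu, X.-Y. Zhang, Polylogarithmic velocity bounds and multiscale stability estimates for the Kuramoto–Sivashinsky equation on the real line, arXiv:2612.32945.

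[TZ] D. Turaev, S. Zelik, Analytical proof of space-time chaos in Ginzburg–Landau equations, *Discrete Contin. Dyn. Syst.* 28 (2010).

[vB] G. van Baalen, Phase turbulence in the complex Ginzburg–Landau equation via Kuramoto–Sivashinsky phase dynamics, *Comm. Math. Phys.* 247 (2004).

[WZ1] D. Wilczak, P. Zgliczyński, A geometric method for infinite-dimensional chaos: symbolic dynamics for the Kuramoto–Sivashinsky PDE on the line, *J. Differential Equations* 269 (2020); arXiv:1710.00329.

[WZ2] D. Wilczak, P. Zgliczyński, Symbolic dynamics for the Kuramoto–Sivashinsky PDE on the line: connecting orbits between periodic orbits, arXiv:2405.17087.
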